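\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\Xr}{X^{\mathrm{r}}}
\newcommand{\Er}{E^{\mathrm{r}}}
\newcommand{\rhor}{\rho^{\mathrm{r}}}

\title{Failure of Dispersive Decay for Small Two-Dimensional Plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-dimensional Vlasov-Poisson system for a single species of repelling particles and show that the charge density can decay more slowly than under free streaming, by a power of time. More precisely, we construct arbitrarily small, H\"older continuous data, supported in the unit ball and of class $C^m$ away from one point, for which $\|\rho(t)\|_\infty\ge t^{-2+\delta}$ along a sequence of times tending to infinity. It follows that small smooth solutions satisfy no $t^{-2}$ estimate whose constant depends only on the amplitude and support of the data. The solution emits infinitely many rings of charge, and each ring acts as a weak quadrupole lens on all of those that follow it.
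\end{abstract}

\tableofcontents

\section{Introduction}

A collisionless plasma in the plane, consisting of one species of particles, is described by the Vlasov-Poisson system
\begin{equation}\tag{VP}\label{VP}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\\
&\rho(t,x)=\int_{\R^2}f(t,x,v)\,dv,\\
&E=\mcK*\rho,\qquad \mcK(x)=\frac{x}{2\pi|x|^2}.
\end{aligned}\right.
\end{equation}
Here $f\ge0$ is the distribution of particles, $\rho$ is the charge density, and $E$ is the repulsive electric field. A bounded, compactly supported datum $f_0$ launches a global solution whose density is bounded on finite time intervals. This solution is unique \cite{Loeper,Miot}, and it is classical when $f_0\in C^1_c$ \cite{UO,Wollman}.

The basic question about large time behavior is whether the plasma disperses at least as fast as a free gas. If $f_0$ is supported in the unit ball and the field is switched off, then
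\begin{equation}\label{free}
\|\rho(t)\|_\infty\le\pi\|f_0\|_\infty\,t^{-2}.
\end{equation}
In three dimensions, the corresponding rate $t^{-3}$ holds for small solutions by the theorem of Bardos and Degond \cite{BD}, and it underlies their modified scattering \cite{IPWW}. In the plane, decay at the free rate is known near vacuum when the interaction is screened \cite{CHL,Duan,IRW}. For the screened system in three or more dimensions, H\"older regularity of the perturbation is already enough for the free rate \cite{HNX}.

Much less is known for \eqref{VP}, even near vacuum; see the discussion in \cite{IRW}. Dolbeault and Rein \cite{DR} obtained dispersive information from a Lyapunov functional. For radially symmetric $C^1_c$ data with angular momentum bounded away from zero, Ben-Artzi, Morisse, and Pankavich \cite{BMP} showed that the radius of the spatial support grows like $t\sqrt{\ln t}$, and that
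\[
(t^2\ln t)^{-1}\lesssim\|\rho(t)\|_\infty\lesssim t^{-1}.
\]
Since the plasma spreads faster than a free gas, it is natural to expect that the upper bound can be lowered at least to $t^{-2}$, and that for small data this requires no symmetry. Our main result is that, without symmetry, the $t^{-2}$ bound fails for small H\"older continuous data.

\begin{theorem}\label{T1}
Let $m\ge1$ be an integer and $\eta>0$. There are $\alpha,\delta>0$ and a nonnegative function
\[
f_0\in C^\alpha(\R^4)\cap C^m(\R^4\setminus\{0\}),\qquad\|f_0\|_{C^\alpha}\le\eta,
\]
supported in the unit ball, such that the solution of \eqref{VP} satisfies
\[
\limsup_{t\to\infty}\,t^{2-\delta}\|\rho(t)\|_\infty=\infty.
\]
\end{theorem}

Consequently, \eqref{free} has no nonlinear counterpart even among small smooth solutions.

\begin{theorem}\label{T2}
Let $\eta,\alpha,\delta$ be as in Theorem \ref{T1}. There is no constant $C$ such that $\|\rho(t)\|_\infty\le Ct^{-2+\delta}$ for all $t\ge1$ and all solutions of \eqref{VP} whose data are smooth, supported in the unit ball, and satisfy $\|f_0\|_{C^\alpha}\le\eta$.
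\end{theorem}

We know of no earlier solution of \eqref{VP} with bounded, compactly supported data for which $t^2\|\rho(t)\|_\infty$ is unbounded. The concentrating solutions of \cite{BCP} and the discontinuity result of \cite{CJNT} concern families of data on finite time intervals. The exponents in Theorem \ref{T1} are very small and depend on $\eta$ and $m$. The theorem does not contradict the $t^{-1}$ bound of \cite{BMP}, and it does not decide whether an individual solution with $f_0\in C^1_c(\R^4)$ can decay more slowly than $t^{-2}$.

The mechanism is as follows. The constant $\pi$ in \eqref{free} is the area of the region from which the particles emanate, and we make the plasma enlarge this region without bound. The particles are divided into generations. Generation $n$ is nearly at rest until a time of order $K^n$, when it leaves a circle of radius $\gamma^n$ as an expanding ring. Later generations lie essentially inside this ring, where its radial part exerts no force. The ring also carries a transient quadrupole moment, whose axis turns from one generation to the next. The effects of three consecutive quadrupoles cancel to first order and focus to second order. This is the alternating gradient principle of accelerator physics \cite{CLS}. It allows particles that began in the unit ball to come nearly to rest on ever larger circles, and a small part of each generation then produces a large density.

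The main difficulty is that the discarded rings interact forever through a long-range force. We handle this by prescribing each generation partly at $t=\infty$, in the spirit of the final state problems in \cite{CM,FOPW}, so that every ring becomes radial at a polynomial rate. The use of infinitely many layers that accumulate at one H\"older point, and are followed backward in time, is inspired by the work of C\'ordoba, Mart\'inez-Zoroa, and Zheng \cite{CMZ} on the Euler equations; see also \cite{Elgindi}.

Section \ref{char} defines the generations and constructs their characteristics in a given field. Section \ref{dens} estimates their densities and produces a self-consistent field. Section \ref{focus} shows that all generations originate in a bounded set, and the theorems are proved in Section \ref{proofs}. Throughout, $m$ is fixed and $\eps>0$ is sufficiently small. The constants $c$, $C$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $m$ and on some fixed profiles, but never on $\eps$, $n$, or $t$. We identify $\R^2$ with $\mathbb C$ and write $\Phi_\#\varphi$ for the push-forward of a density $\varphi$ by a map $\Phi$.

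\section{Estimates of the Characteristics}\label{char}

\subsection{The Generations}
Set $\theta=1/100$, $L=\ln(1/\eps)$, and
\[
d=\eps^{3/4},\quad\kappa=\eps^{0.95},\quad\nu=\eps^{0.98},\quad\tau_0=\eps^8,\quad K=\tau_0^{-2},\quad\gamma=1+\eps^3,\quad\beta=\frac{\ln\gamma}{\ln K}.
\]
Thus $\beta\ll\eps\ll\nu\ll\kappa\ll d$. We construct the solution for $t\ge\tau_0$ and translate time at the end. The system is invariant under
\begin{equation}\label{scaling}
f\mapsto S^{-2}f(t/T,\,x/S,\,Tv/S),\qquad S,T>0.
\end{equation}
We describe generation $n\ge0$ in the \emph{$n$-th units} $\tau=t/K^n$, $z=x/\gamma^n$. Passing to these units multiplies $f$ by $\gamma^{2n}$, $\rho$ by $K^{2n}$, and masses by $(K/\gamma)^{2n}$. It leaves $t^2\rho$ and $t^2\nabla E$ unchanged, and it turns the length $R(t)=t^\beta$ into $\tau^\beta$. We use the same letter for a quantity in all units, and a dot denotes $d/d\tau$.

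Particles carry labels $(\xi,a)$ with $|\xi|\le2$ and $1/2\le|a|\le3$. The label $\xi$ will be the position at $\tau=\tau_0$, while $a$ will determine the motion as $\tau\to\infty$. Fix smooth radial probability densities $\chi$ and $b_*$ on $\R^2$, supported in $\{1\le|a|\le2\}$ and in the unit disc, respectively. Fix a smooth even probability density $g_0$ supported in $[-1,1]$, and put
\[
g_2(\psi)=\frac12g_0(\psi)\Big(\cos2\psi-\int g_0(\psi')\cos2\psi'\,d\psi'\Big).
\]
Then $|g_2|\le g_0$, $\int g_2=0$, and $\int g_2\cos2\psi\,d\psi>0$. Let $b\ge0$ be smooth and supported in $[1,1+d]$, with $\int b(s)s\,ds=1$ and $|b^{(j)}|\lesssim d^{-1-j}$. With $\phi=\arg a$ and $\psi=\arg(\xi/a)$, define
\[
F(\xi,a)=\eps\chi(a)\,b(|\xi|)\big(g_0(\psi)+g_2(\psi)\cos2\phi\big).
\]
The \emph{lens} and the \emph{probe} of generation $n$ are
\[
F_n(\xi,a)=F(e^{-in\pi/3}\xi,e^{-in\pi/3}a),\qquad P_n(\xi,a)=\eps\gamma^{2n}b_*(\gamma^n\xi)\chi(a).
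\]
In the $n$-th units, the mass of generation $n$ is distributed over the labels with density
\begin{equation}\label{labels}
(1-\mu_n)F_n+\mu_nP_n,\qquad\mu_n=K^{-2}\gamma^{-5n/3}.
\end{equation}
Both $F_n$ and $P_n$ are even, and both have the radial $a$-marginal $\eps\chi$.

\subsection{The Reference Flow}
For $1/2\le w\le3$, let
\[
M(w)=\eps\int_{|a|\le w}\chi\,da+\eps\sum_{j\ge1}(\gamma/K)^{2j}.
\]
Define $r(\tau,w)$, of class $C^1$ in $\tau$, by
\[
r=w\tau\quad(\tau\le1),\qquad\ddot r=\frac{M(w)}{2\pi r}\quad(\tau\ge1).
\]
The reference flow of each generation, in its own units, is $\Xr(\tau,a)=r(\tau,|a|)a/|a|$. Let $\Omega_n$ be the annulus that it covers at a given time, and let $\rhor_n=\Xr_\#(\eps\chi)$ and $\rhor=\sum_n\rhor_n$. The following ODE lemma is proved in the appendix.

\begin{lemma}\label{Lref}
Let $\tau,\tau'\ge1$ and $\Lambda=\max\{\tau/\tau',\tau'/\tau\}$.
\begin{enumerate}
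\item The quantities $r/\tau$ and $\partial_wr/\tau$ are positive and change between times $\tau$ and $\tau'$ by a factor of at most $\Lambda^{C\eps}$. Moreover, $r\ge w\tau$ and $|\partial_w^jr|\lesssim\tau^{1+C\eps}$ for $j\le m+3$.
\item We have $r\,\partial_wr\ge w\tau^2\big(\frac12+\eps\chi(w)(\ln\tau-1)_+\big)$.
\item At every time, $\Omega_{n+1}$ lies in the open disc surrounded by $\Omega_n$.
\end{enumerate}
\end{lemma}

Let $\zeta$ be smooth, with $\zeta=0$ on $[0,1/4]$ and $\zeta=1$ on $[1/2,\infty)$, and set $\Er=\zeta(|x|/R)\,\mcK*\rhor$. By part 3 and Gauss's law, $\ddot X^{\mathrm r}=\Er(\tau,\Xr)$ for $\tau\ge1$. Next, introduce the three lengths
\[
\sigma(t,x)=(R^2+|x|^2)^{1/2},\qquad h=\tfrac1{100}\sigma^{1-\nu}R^\nu,\qquad\varpi=(R\sigma)^{1/2}.
\]
The length $h$ is the scale on which the reference flow is uniformly smooth, and $\varpi$ will bound the deviation from that flow. Note that $|\nabla h|\le1/100$ and $\varpi\le100h$. On $\Omega_n$, for $\tau\ge1$, Lemma \ref{Lref} gives
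\begin{equation}\label{lengths}
\tau/2\le\sigma\le4\tau^{1+C\eps},\qquad h\le\tfrac1{25}\tau^{1-\nu/2},\qquad\varpi\lesssim\tau^{-1/3}h.
\end{equation}
In particular, the support of $\rhor_n$ is at distance at least $12h$ from $\partial\Omega_n$. The Jacobian of $\Xr$ is at least $\tau^2/2$, and the $j$-th derivatives of its inverse map are $O(\tau^{-j+C\eps})$. Since $\eps\ll\nu$, every $\varphi$ supported in $\{1\le|a|\le2\}$ therefore satisfies
\begin{equation}\label{push}
h^j|\nabla^j\Xr_\#\varphi|\lesssim\tau^{-2}\|\varphi\|_{C^j},\qquad\tau\ge1,\quad0\le j\le m+2.
\end{equation}
For $\tau\le1$ we have explicitly $\rhor_n=\eps\tau^{-2}\chi(z/\tau)$. Using these facts, part 2 of the lemma, and the formula for a radial field, we obtain for all $t$ and $x$
\begin{equation}\label{refbounds}
t^2\rhor\lesssim\frac{\eps}{1+\eps\ln(\sigma/R)},\qquad t^2h^j|\nabla^{j+1}\Er|\lesssim\eps\quad(0\le j\le m+2).
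\end{equation}

\subsection{Admissible Fields}
For $0<\lambda\le1$, define
\[
|\varphi|_\lambda=\|\varphi\|_{C^\theta}+\|\varphi(\lambda\,\cdot)\|_{C^{m,\theta}},\qquad\|g\|_\lambda=\|g\|_\infty+|\nabla g|_\lambda.
\]
The second term of $|\varphi|_\lambda$ serves only to obtain $C^m$ regularity. In every domain that we use, two points can be joined by a path of length comparable to their distance. The following facts then hold uniformly in $\lambda$.
\begin{itemize}
\item[(N1)] Both norms satisfy the product inequality, and $|\varphi|_\lambda\lesssim\|\varphi\|_\lambda\lesssim\|\varphi\|_{C^{m+2}}$. Composition with a map $\Phi$ multiplies either norm by at most $C(1+|\nabla\Phi|_\lambda)^C$. Changing $\lambda$ by a factor $\Lambda\ge1$ changes either norm by a factor of at most $\Lambda^{m+1}$.
\item[(N2)] If $\Phi$ is injective and $|\nabla\Phi|_\lambda+\operatorname{Lip}(\Phi^{-1})\le B$, then $|\nabla\Phi^{-1}|_\lambda\lesssim B^C$. Hence $|\Phi_\#\varphi|_\lambda\lesssim B^C|\varphi|_\lambda$ for $\varphi$ compactly supported in the interior of the domain.
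\item[(N3)] If $e$ is a gradient field, then $\|e\|_\lambda$ on a unit ball is bounded by a constant times $\|e\|_\infty+|\operatorname{div}e|_\lambda$ on the doubled ball.
\end{itemize}
The first two follow from the chain rule. For the third, apply the interior Schauder estimate once on the unit ball, and then to $e-e(x_0)$ on each ball $B(x_0,\lambda)$.

Let $\lambda(t)=d/R(t)$ and $\lambda_n=\lambda(K^n)=d\gamma^{-n}$. We write $\|g\|_{t,x}$ and $|g|_{t,x}$ for the norms $\|\cdot\|_{\lambda(t)}$ and $|\cdot|_{\lambda(t)}$ of the function $g(x+h(t,x)\,\cdot)$ on the unit ball. The probes have large density near the times $\tau_0K^n$, and to allow for this we set
\[
k(t)=\kappa\Big(1+\max_{n\ge0}\big|\ln\big(t/(\tau_0K^n)\big)\big|^{-1/2}\Big),\qquad\text{so that}\quad\int_t^{2t}k(t')\frac{dt'}{t'}\lesssim\kappa.
\]
Let $\mcX$ be the set of continuous fields $E$ on $[\tau_0,\infty)\times\R^2$ that are odd in $x$ and satisfy
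\begin{equation}\label{X}
\|E(t)-\Er(t)\|_{t,x}\le k(t)\,t^{-2}\,\varpi(t,x)
\end{equation}
whenever $k(t)<\infty$. This set is nonempty, convex, and closed under locally uniform convergence. By \eqref{refbounds}, each $E\in\mcX$ satisfies
\begin{equation}\label{Lip}
t^2|\nabla E(t)|_{t,x}\lesssim k(t),\qquad t^2|E(t,x)|\lesssim k(t)|x|.
\end{equation}
Its characteristics therefore exist for all $t\ge\tau_0$ and form a volume preserving flow of class $C^{m+1}$ in phase space.

\subsection{Behavior of Characteristics}
Fix $E\in\mcX$ and $n$, and use the $n$-th units. Put $\hat\tau=\max\{\tau,1\}$ and $\varpi_a(\tau)=\varpi(\hat\tau,\Xr(\hat\tau,a))$. Given $\tau$ and $a$, we may regard a function $u$ of the labels $(\xi,a')$ as a function of $\xi$ and
\[
y=\frac{\Xr(\hat\tau,a')-\Xr(\hat\tau,a)}{h(\hat\tau,\Xr(\hat\tau,a))}.
\]
Let $\|u\|_{\tau;a}$ be its norm $\|\cdot\|_\lambda$ in these variables over $|y|\le1$, with $\lambda$ evaluated at time $\hat\tau$.

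\begin{lemma}\label{Lchar}
For each label there is a unique characteristic $X(\tau,\xi,a)$ of $E$ such that $X(\tau_0)=\xi$ and $u=X-\Xr$ is $O(\tau^{3/4})$ as $\tau\to\infty$. It depends continuously on $E\in\mcX$, and
\begin{equation}\label{u}
\|u-\xi+\tau_0a\|_{\tau;a}+\|\tau\dot u\|_{\tau;a}\lesssim\kappa L\,\varpi_a(\tau),\qquad\tau\ge\tau_0.
\end{equation}
\end{lemma}

\begin{proof}
With $g=E(\tau,\Xr+u)-\ddot X^{\mathrm r}$, the conditions on $X$ are equivalent to
\begin{equation}\label{integral}
u(\tau)=\xi-\tau_0a-\int_{\tau_0}^\infty\big(\min\{\tau,\tau'\}-\tau_0\big)g(\tau')\,d\tau'.
\end{equation}
Let $\Lambda=\max\{\hat\tau/\hat\tau',\hat\tau'/\hat\tau\}$. Summing over dyadic intervals gives
\begin{equation}\label{green}
\int_{\tau_0}^\infty\min\{\tau,\tau'\}\,\frac{k(\tau')}{\tau'^2}\Big(\frac{\hat\tau'}{\hat\tau}\Big)^{1/2}\Lambda^{1/4}\,d\tau'\lesssim\kappa L.
\end{equation}
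By \eqref{X}, \eqref{Lip}, and \eqref{green}, the right side of \eqref{integral} is a contraction for the norm $\sup\hat\tau^{-3/4}|u|$. This gives existence and uniqueness. As $\varpi_a=o(\tau^{3/4})$, dominated convergence gives continuity in $E$.

We prove \eqref{u} for the iterates starting from $u=\xi-\tau_0a$, and it then passes to the limit. Suppose that $\|u-\xi+\tau_0a\|_{\tau;a}\le\varpi_a$ for all $\tau$ and $a$. Then $\|u\|_{\tau;a}\lesssim\varpi_a\lesssim h$, and each of $\sigma,h,\varpi$ has comparable values along the segment from $\Xr$ to $\Xr+u$. For $\tau\ge1$,
\[
g=(E-\Er)(\Xr+u)+\int_0^1\nabla\Er(\Xr+su)\,u\,ds.
\]
Hence (N1), \eqref{refbounds}, and \eqref{X} yield $\|g(\tau)\|_{\tau;a}\lesssim k\tau^{-2}\varpi_a$. The same bound follows from \eqref{Lip} for $\tau_0\le\tau\le1$, where all three lengths are comparable to one.

It remains to measure $g(\tau')$ in the norm belonging to time $\tau$. The change of the variable $y$ is $\Xr(\hat\tau')\circ\Xr(\hat\tau)^{-1}$, composed with the two dilations by $h$. By Lemma \ref{Lref}, the ratio $h/\hat\tau$ changes by a factor $O(\Lambda^{C\nu})$, so the first derivative of this map is $O(\Lambda^{C\nu})$. By \eqref{lengths}, its higher derivatives are $O(\Lambda^{C\nu}\hat\tau^{C\eps-\nu/2})=O(\Lambda^{C\nu})$. The quantities $\lambda$ and $\varpi_a/\hat\tau^{1/2}$ also change by factors $O(\Lambda^{C\nu})$. Thus (N1) gives
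\[
\|g(\tau')\|_{\tau;a}\lesssim\frac{k(\tau')}{\tau'^2}\Big(\frac{\hat\tau'}{\hat\tau}\Big)^{1/2}\Lambda^{C\nu}\varpi_a(\tau).
\]
Insert this into \eqref{integral} and into $\dot u(\tau)=-\int_\tau^\infty g\,d\tau'$. By \eqref{green}, the next iterate satisfies \eqref{u}, and since $\kappa L\ll1$ the induction closes.
\end{proof}

By \eqref{lengths} and \eqref{u}, we can fix $C_0\ge1$, independent of $\eps$, such that $\|u\|_{\tau;a}\le h/10$ for $\tau\ge C_0$. At a given time, we call a generation \emph{young} if its own time satisfies $\tau\le C_0$, and \emph{old} otherwise. The lemma implies that
\begin{equation}\label{nearfree}
X=\xi+(\tau-\tau_0)a+O(\kappa L),\qquad\tau\dot X=\tau a+O(\kappa L)\qquad(\tau_0\le\tau\le C_0),
\end{equation}
where the errors are measured in the norm $\|\cdot\|_{\lambda_n}$ as functions of the labels.

\section{Estimates of the Charge Density and the Field}\label{dens}

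For $E\in\mcX$, let $\rho_n^F=X_\#F_n$ and $\rho_n^P=X_\#P_n$. The density of generation $n$ is $\rho_n=(1-\mu_n)\rho_n^F+\mu_n\rho_n^P$. All of these functions are even. We seek a fixed point of
\[
\mcT(E)=\mcK*\sum_{n\ge0}\rho_n.
\]

\subsection{Young Generations}

\begin{lemma}\label{Lyoung}
In the $n$-th units, for $\tau\le C_0$, the density $\rho_n$ is supported in $|z|\lesssim\tau^{-C\kappa}$, and
\[
\|\rho_n^F\|_\infty+d^\theta|\rho_n^F|_{\lambda_n}\lesssim\frac{\eps\,\tau^{-C\kappa}}{d+\tau^2},\qquad\mu_n|\rho_n^P|_{\lambda_n}\lesssim\frac{K^{-2}\tau^{-C\kappa}}{(\gamma^{-n}+|\tau-\tau_0|)^{1/2}}.
\]
\end{lemma}

\begin{proof}
Put $p=X-\tau\dot X$, $q=\tau\dot X$, and $s=-\ln\tau$. The characteristic equations become
\begin{equation}\label{pq}
\frac{dp}{ds}=\tau^2E(\tau,p+q),\qquad\frac{dq}{ds}=-q-\tau^2E(\tau,p+q).
\end{equation}
By \eqref{Lip}, we have $\tau^2\|\nabla E\|_\infty\lesssim k$ and $\tau^2|\nabla E|_{\lambda_n}\lesssim k\tau^{-C\beta}$ on $\R^2$. Starting from \eqref{nearfree} at $\tau=1$, apply Gronwall's inequality to $(p,q)$, and then successively to its derivatives in the labels and their H\"older quotients. At each step the highest order term enters linearly, with coefficient $O(k)$ apart from the damping of $q$. This gives
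\begin{equation}\label{upper}
\|X(\tau)\|_{\lambda_n}\lesssim\tau^{-C\kappa},\qquad\tau\le C_0.
\end{equation}

We claim that the difference of two characteristics satisfies
\begin{equation}\label{lower}
|\delta X|\gtrsim\tau^{C\kappa}|\delta\xi|\quad\text{if }\delta a=0,\qquad|\delta X|\gtrsim\tau^{C\kappa}|\tau-\tau_0||\delta a|\quad\text{if }\delta\xi=0.
\end{equation}
Over a unit interval of $s$, the system \eqref{pq} sends $(\delta p,\delta q)$ to $(\delta p,e^{-1}\delta q)+O(\kappa)(|\delta p|+|\delta q|)$. Therefore, once $|\delta q|\le|\delta p|/3$, we have $|\delta q|\le|\delta p|/2$ for all larger $s$, and $\ln|\delta p|$ varies at rate $O(k)$. If $\delta a=0$, this condition holds at $\tau=1$ by \eqref{nearfree}, which also covers $1\le\tau\le C_0$. If $\delta\xi=0$, then $\delta X(\tau_0)=0$, and Gronwall's inequality shows that $\delta\dot X$ has relative variation $O(\kappa L)$ for $\tau_0/10\le\tau\le C_0$. By \eqref{nearfree} at $\tau=1$, it follows that $\delta\dot X=\delta a+O(\kappa L|\delta a|)$ on this interval. This proves \eqref{lower} there. It also gives $|\delta q|\le|\delta p|/3$ at $\tau=\tau_0/10$, and the claim follows.

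Now let $\Psi$ be $F_n$ or $P_n$, and let $(\ell,\mathsf a)$ be $(d,d)$ or $(\gamma^{-n},\gamma^{-2n})$, respectively. Then $\Psi\lesssim\eps/\mathsf a$, its $\xi$-support $\Sigma$ has area $O(\mathsf a)$, and it is smooth in $\xi$ on the scale $\ell\ge\lambda_n$. Write $X_\#\Psi=\int\varrho_a\,da$ with $\varrho_a=X(\tau,\cdot,a)_\#\Psi(\cdot,a)$. From \eqref{upper}, \eqref{lower}, and (N2),
\[
\|\varrho_a\|_\infty+\ell^\theta|\varrho_a|_{\lambda_n}\lesssim\tau^{-C\kappa}\eps/\mathsf a.
\]
Only labels in $A_z=\{a\in\operatorname{supp}\chi:z\in X(\tau,\Sigma,a)\}$ contribute at a point $z$. To estimate $|A_z|$, consider the push-forward under $X$ of the indicator of $\Sigma\times\operatorname{supp}\chi$. Changing variables in $\xi$ shows that its density is at least $c\tau^{C\kappa}|A_z|$. Changing variables in $a$ shows that it is at most $C\tau^{-C\kappa}\mathsf a|\tau-\tau_0|^{-2}$. As also $|A_z|\lesssim1$, we get for almost every $z$
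\[
|A_z|\lesssim\frac{\tau^{-C\kappa}\mathsf a}{\mathsf a+|\tau-\tau_0|^2}.
\]
Each quantity entering our norms involves at most two points $z$. Hence
\[
\|X_\#\Psi\|_\infty+\ell^\theta|X_\#\Psi|_{\lambda_n}\lesssim\frac{\eps\tau^{-C\kappa}}{\mathsf a+|\tau-\tau_0|^2}.
\]
Both estimates follow, because $\tau_0^2\le d$, $\mu_n=K^{-2}\gamma^{-5n/3}$, and $1/3+\theta<1/2$.
\end{proof}

\subsection{Old Generations}

\begin{lemma}\label{Lold}
If generation $n$ is old, then $\rho_n$ is supported in $\Omega_n$ and
\begin{equation}\label{olddens}
|\rho_n-\rhor_n|_{t,x}\lesssim\eps t^{-2}\varpi/h.
\end{equation}
The same holds with $\rho_n^F$ or $\rho_n^P$ in place of $\rho_n$. Moreover, $e=\mcK*\sum_{n\ \mathrm{old}}(\rho_n-\rhor_n)$ satisfies
\begin{equation}\label{oldfield}
\|e\|_{t,x}\lesssim\nu t^{-2}\varpi.
\end{equation}
\end{lemma}

\begin{proof}
The support property follows from $|u|\le h/10$. For the same reason, it suffices to prove \eqref{olddens} when $x$ is within $2h$ of the support of $\rhor_n$, in which case $B(x,5h)\subset\Omega_n$. Let $\Psi$ be $F_n$ or $P_n$, fix $\xi$, and put $\varphi=\Xr_\#\Psi(\xi,\cdot)$. In the variable $y$, the true density of the particles with this value of $\xi$ is $\Phi_\#\varphi$, where $\Phi=\mathrm{id}+u/h$. By (N1) and (N2), $\Phi^{-1}=\mathrm{id}+\tilde u$ with $\|\tilde u\|_\lambda\lesssim\varpi/h$. Furthermore,
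\[
\Phi_\#\varphi-\varphi=(\varphi\circ\Phi^{-1})\big(\det(I+\nabla\tilde u)-1\big)+\tilde u\cdot\int_0^1\nabla\varphi\circ(\mathrm{id}+s\tilde u)\,ds.
\]
By \eqref{push}, the norm $|\cdot|_\lambda$ of this function is $O(\tau^{-2}\|\Psi(\xi,\cdot)\|_{C^{m+2}}\varpi/h)$. We integrate in $\xi$ and use $\int\Psi\,d\xi=\eps\chi$ and $\int\|\Psi(\xi,\cdot)\|_{C^{m+2}}d\xi\lesssim\eps$. This gives \eqref{olddens}.

The annuli $\Omega_n$ are disjoint, so \eqref{olddens} also holds for the sum over old generations. By (N3), it remains to show that $|e(x)|\lesssim\nu t^{-2}\varpi(x)$. Split the kernel $\mcK(x-x')$ with a smooth cutoff that equals one on $B(x,h)$ and vanishes outside $B(x,2h)$. The near part contributes $O(\eps t^{-2}\varpi)$ by \eqref{olddens}. Since the densities are even, we may replace the far part by its even part in $x'$, which we call $\Gamma$. Then
\begin{equation}\label{Gamma}
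|\nabla\Gamma(x')|\lesssim\sum_\pm\big(h(x)+|x'\pm x|\big)^{-2},\qquad|\nabla\Gamma(x')|\lesssim\frac{|x|}{|x'|^3}\quad\text{if }|x'|\ge4\sigma(x).
\end{equation}
The far contribution is the integral of $\Gamma(X)-\Gamma(\Xr)$ over the old particles. Since $|u|\le h(\Xr)/10$, the bounds \eqref{Gamma} are comparable along the segment from $\Xr$ to $X$. This contribution is thus bounded by the integral of $C\rhor(x')\varpi(x')$ against those bounds.

By \eqref{refbounds}, the region where $|x'\pm x|\ge\sigma(x)/2$ for both signs gives $O(\eps t^{-2}\varpi(x))$. The two remaining balls give at most
\[
Ct^{-2}\varpi\,\frac{\eps\ln(\sigma/h)}{1+\eps\ln(\sigma/R)}\lesssim\nu t^{-2}\varpi,
\]
because $\ln(\sigma/h)=\ln100+\nu\ln(\sigma/R)$.
\end{proof}

\subsection{The Self-Consistent Field}
We recall two elementary bounds. Suppose that maps $X$ and $Y$ push a measure of mass $M$ to densities bounded by $D$, and that $|X-Y|\le\Delta$. Then their fields satisfy
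\begin{equation}\label{stab}
\|e_X\|_\infty\lesssim(MD)^{1/2},\qquad\|e_X-e_Y\|_\infty\lesssim D\Delta\Big(1+\ln_+\frac{M}{D\Delta^2}\Big).
\end{equation}
For the second bound, the particles with $|x-Y|\le2\Delta$ contribute $O(D\Delta)$ at $x$, and for the others the two kernels differ by $O(\Delta|x-Y|^{-2})$. By translating $Y$, we may also evaluate the two fields at points a distance $\Delta$ apart.

\begin{lemma}\label{Lfix}
The map $\mcT$ has a fixed point in $\mcX$.
\end{lemma}

\begin{proof}
The reference field of an old generation vanishes for $|x|\le R$. Therefore, with $e$ as in Lemma \ref{Lold},
\[
\mcT(E)-\Er=e+\sum_{n\ \mathrm{young}}\mcK*\rho_n-\zeta(|x|/R)\sum_{n\ \mathrm{young}}\mcK*\rhor_n.
\]
The young reference densities have size $O(\eps t^{-2})$, are supported in $|x|\lesssim R$, and are smooth on the scale $R$ where $\zeta\ne0$. Hence the last term has norm $\|\cdot\|_{t,x}$ at most $C\eps t^{-2}R$.

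Consider a young generation in its own units. Apply (N3) near its support, and differentiate the kernel away from its support. This gives $\|\mcK*\rho_n\|_{\tau,z}\lesssim\tau^{-C\kappa}|\rho_n|_{\lambda_n}$ for all $z$. Since $\varpi\ge\tau^\beta$, Lemma \ref{Lyoung} yields
\begin{equation}\label{youngfield}
\frac{\tau^2}{\varpi}\|\mcK*\rho_n\|_{\tau,z}\lesssim\tau^{2-\theta}\Big(\frac{\eps d^{-\theta}}{d+\tau^2}+K^{-2}|\tau-\tau_0|^{-1/2}\Big).
\end{equation}
The left side is independent of the choice of units. We sum over the geometric sequence $\tau=t/K^n\le C_0$. The first terms add up to $O(\eps d^{-3\theta/2})=O(\nu)$, and the second terms to $O(K^{-2}k/\kappa)$. Together with \eqref{oldfield}, this shows that
\[
\|\mcT(E)-\Er\|_{t,x}\lesssim\frac\nu\kappa\,k\,t^{-2}\varpi.
\]
As $\nu\ll\kappa$, the odd field $\mcT(E)$ satisfies \eqref{X}.

On a compact time interval, each generation has bounded density and bounded velocities, uniformly in $E\in\mcX$. By \eqref{stab}, its field is then bounded and equicontinuous in $(t,x)$. By \eqref{stab} and Lemma \ref{Lyoung}, that field is at most $K^{-n}$ in the original units once $n$ is large. Thus $\mcT(\mcX)$ is a relatively compact subset of $\mcX$. Finally, $\mcT$ is continuous, since the characteristics depend continuously on $E$ and the densities therefore converge weakly. The Schauder--Tychonoff theorem completes the proof.
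\end{proof}

\section{Focusing Estimates}\label{focus}

From now on, $E$ is the fixed point of Lemma \ref{Lfix}. We have not yet shown that the generations start in a bounded set. This depends on an effect of order $\eps^2$, so we need a precise description of the field inside each ring. We work in the $n$-th units on the interval $I=[\tau_0,1/\tau_0]$. As $n$ varies, these intervals tile $t\ge\tau_0$. On $I$, every factor $\tau^{O(\kappa)}$ is comparable to one.

\subsection{The Field of a Lens}
Let $X^0=\xi+\tau a$. On the support of $F$ we have $|X^0|\ge1+\tau/2$, because $\cos\psi\ge1/2$. Define
\[
A(\tau)=-\frac1{2\pi\eps}\iint\frac{F}{(X^0)^2}\,d\xi\,da=-\frac12\iiint\frac{\chi(w)b(s)g_2(\psi)}{(se^{i\psi}+\tau w)^2}\,ws\,d\psi\,ds\,dw.
\]
This function is real because $g_2$ is even, and $|A|\lesssim(1+\tau)^{-3}$ because $\int g_2=0$. Also $|A(0)|\gtrsim1$ and $|\dot A|\lesssim1$. Consequently, uniformly in $\eps$,
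\begin{equation}\label{G}
G:=\int_0^\infty\!\!\int_0^\infty\min\{\tau,\tau'\}^2A(\tau)A(\tau')\,d\tau\,d\tau'=\int_0^\infty2s\Big(\int_s^\infty A\,d\tau\Big)^2ds\gtrsim1.
\end{equation}

\begin{lemma}\label{Llens}
There are functions $A_1,A_2$ on $I$, independent of $n$, with $|A_1|+|A_2|\lesssim\eps\kappa L(1+\tau)^{-2}$, such that the following holds. If $\omega=e^{2\pi in/3}$, then for $\tau\in I$ and $|z|\le1+3d$,
\[
\big|E(\tau,z)-\omega(\eps A+A_1)\bar z-\omega^2A_2\bar z^3\big|\le Q_n(\tau)|z|,\qquad\int_I\tau Q_n(\tau)\,d\tau\lesssim\eps^{2.1}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: only the lens matters.} Let $e=\mcK*\rho_n^F$. We claim that
\begin{equation}\label{others}
|E-e|\le Q(\tau)|z|\quad\text{for }|z|\le3(1+\tau),\qquad\int_I\tau Q\,d\tau\lesssim\eps^3.
\end{equation}
The earlier generations are old and lie in $|z'|\ge K\tau/4\gg1+\tau$. Their reference fields vanish at $z$. By the second bound in \eqref{Gamma}, their true fields add up to at most
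\[
C\eps\tau^{-2}|z|\int_{|z'|\ge K\tau/4}|z'|^{-5/2}dz'\lesssim\tau_0^{1/2}\tau^{-2}|z|.
\]
This contributes $O(\eps^4L)$ to $\int\tau Q\,d\tau$.

The remaining fields are odd, so it suffices to bound their gradients. As $j\ge1$ and $\tau\in I$ vary, the own time $\tau/K^j$ of generation $n+j$ covers $(0,\tau_0]$ once. The later generations therefore contribute at most a constant times the integral of the right side of \eqref{youngfield} over $(0,\tau_0]$ against $d\tau/\tau$. This is $O(\tau_0)$. Finally, by Lemmas \ref{Lyoung} and \ref{Lold}, the gradient of $\mu_n\mcK*(\rho_n^P-\rho_n^F)$ is $O(K^{-2}(d^{-2}+|\tau-\tau_0|^{-1/2}))$. It contributes $O(K^{-1}d^{-2})$, and \eqref{others} follows.

\emph{Step 2: the motion of the lens.} Rotate the coordinates so that $F_n=F$, and let $e^0=\mcK*X^0_\#F$. On $I$, both $X_\#F$ and $X^0_\#F$ are bounded by $C\eps/(d+\tau^2)$. By Lemmas \ref{Lref} and \ref{Lchar},
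\begin{equation}\label{first}
|X-X^0|\lesssim\kappa L(1+\tau).
\end{equation}
Hence \eqref{stab} gives $|e(X)-e^0(X^0)|\lesssim\eps\kappa L^2(1+\tau)\tau^{-2}$. Now write
\[
X(\tau)=\xi+(\tau-\tau_0)\dot X(1/\tau_0)-\int_I\big(\min\{\tau,\tau'\}-\tau_0\big)E(\tau',X(\tau'))\,d\tau'.
\]
Define $X^0+W$ by the same formula, with $\dot X(1/\tau_0)$ replaced by $\dot X^{\mathrm r}(1/\tau_0,a)$ and $E(\tau',X)$ replaced by $e^0(\tau',X^0)$. The function $W$ does not depend on $n$. By \eqref{u}, the two terminal velocities differ by $O(\tau_0^{1/2})$. Using also \eqref{others} and \eqref{first}, we find on the support of $F$
\begin{equation}\label{second}
|X-X^0-W|\lesssim\eps\kappa L^3(1+\tau),\qquad|W|\lesssim\kappa L(1+\tau).
\end{equation}

\emph{Step 3: the angular modes.} The complex conjugate of $e$ is $\bar e(z)=\frac1{2\pi}\iint F/(z-X)\,d\xi\,da$. We compare it with
\[
H(z)=\frac1{2\pi}\iint F\Big(\frac1{z-X^0}+\frac{W}{(z-X^0)^2}\Big)d\xi\,da,
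\]
which is holomorphic for $|z|<1+\tau/2$. As a function of $\vartheta$, the quantity $F(e^{i\vartheta}\xi,e^{i\vartheta}a)$ contains only the frequencies $0,\pm2$. The same is then true of $e^{-i\vartheta}e^0(e^{i\vartheta}z)$, and hence of $e^{-i\vartheta}W(e^{i\vartheta}\xi,e^{i\vartheta}a)$. It follows that $e^{i\vartheta}H(e^{i\vartheta}z)$ contains only the frequencies $0,\pm2,\pm4$. Thus only $z$ and $z^3$ occur in the Taylor series of $H$. For the same reason, the term without $W$ equals $\eps Az$. We conclude that
\[
H(z)=(\eps A+\bar A_1)z+\bar A_2z^3,\qquad|A_1|+|A_2|\lesssim\iint\frac{F|W|}{|X^0|^3}\,d\xi\,da\lesssim\frac{\eps\kappa L}{(1+\tau)^2}.
\]

\emph{Step 4: the remainder.} Let $\tau\ge12d$ and $|z|\le1+\tau/4$. Then $|z-X^0|\ge\tau/4$, while $|X-X^0|\le\tau/8$ because $\kappa L\ll d$. Taylor's formula, \eqref{first}, and \eqref{second} give
\[
|\bar e-H|\lesssim\eps^2\kappa L^3\frac{1+\tau}{\tau^2}+\eps\kappa^2L^2\frac{(1+\tau)^2}{\tau^3}.
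\]
The function $\bar e-H$ is odd and holomorphic on this disc, so the Schwarz lemma improves the bound by the factor $|z|/(1+\tau/4)$. These times therefore contribute $O(\eps^2\kappa L^4+\eps\kappa^2L^2/d)=O(\eps^{2.1})$ to $\int\tau Q_n\,d\tau$.

For $\tau\le12d$, we regard $H$ as a polynomial and use $\|e\|_\infty\lesssim\eps d^{-1/2}$ from \eqref{stab}. As $\bar e$ is odd and holomorphic for $|z|\le1/2$, we obtain $|\bar e-H|\lesssim\eps d^{-1/2}|z|$ for all $|z|\le2$. These times contribute $O(\eps d^{3/2})=O(\eps^{2.125})$. Undoing the rotation by $n\pi/3$ produces the factors $\omega$ and $\omega^2$.
\end{proof}

\subsection{Backward Contraction}
For a characteristic $Z$ of $E$ and $j\ge0$, let $z_j=Z(\tau_0)$ and $q_j=\tau_0\dot Z(\tau_0)$, both computed in the $j$-th units. Define
\[
N_j=|z_j|+\eps^{-1/20}|q_j|.
\]

\begin{lemma}\label{Lcontract}
If $N_n\le1+2d$, then $N_0\le2(1-c\eps^2)^n$.
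\end{lemma}

\begin{proof}
We first pass from $j+1$ to $j$, assuming that $N:=N_{j+1}\le1+5d/2$. In the $j$-th units,
\begin{equation}\label{back}
Z(\tau)=\gamma z_{j+1}-\gamma(1-\tau\tau_0)q_{j+1}+\int_\tau^{1/\tau_0}(\tau'-\tau)E(\tau',Z(\tau'))\,d\tau',\qquad\tau\in I.
\end{equation}
By \eqref{Lip}, we have $|Z|\le(1+C\kappa L)N\le1+3d$ on $I$, so Lemma \ref{Llens} applies with $\omega=e^{2\pi ij/3}$. Write $z=z_{j+1}$ and $q=q_{j+1}$. Inserting the lemma into \eqref{back} gives first $Z=z+O(|q|+\eps N)$, and then
\[
Z(\tau)=z+\eps\omega\bar z\int_\tau^\infty(\tau'-\tau)A(\tau')\,d\tau'+O(|q|+\eps\kappa L^2N).
\]
We insert this once more, and we also use $q_j=\gamma q/K-\tau_0\int_IE(\tau,Z)\,d\tau$. The result is
\begin{equation}\label{step}
z_j=\Phi_\omega(z)+O(|q|+\eps^{2.1}N),\qquad|q_j|\lesssim\eps^{2.1}N,
\end{equation}
where
\[
\Phi_\omega(z)=z+\eps c_1\omega\bar z+\eps^2c_2z+b_1\omega\bar z+b_2\omega^2\bar z^3.
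\]
The coefficients do not depend on $j$. They are $b_i=\int_I(\tau-\tau_0)A_i\,d\tau=O(\eps\kappa L^2)$ and
\[
c_1=\int_0^\infty\tau A\,d\tau,\qquad c_2=\iint_{0<\tau<\tau'}\tau(\tau'-\tau)A(\tau)A(\tau')\,d\tau\,d\tau'=\frac{c_1^2-G}2.
\]
In particular, $N_j\le(1+C\eps)N_{j+1}$.

Now suppose that $j\ge3$ and $N_j\le1+2d$. We may then apply \eqref{step} three times, and the values $\omega_1,\omega_2,\omega_3$ that occur are the three cube roots of unity. They satisfy
\[
\sum\omega_i=\sum\omega_i^2=0,\qquad\operatorname{Re}\sum_{i<l}\omega_l\bar\omega_i=-\frac32.
\]
Therefore, for $|z|\le2$,
\[
\Phi_{\omega_3}\circ\Phi_{\omega_2}\circ\Phi_{\omega_1}(z)=\Big(1+3\eps^2c_2+\eps^2c_1^2\sum_{i<l}\omega_l\bar\omega_i\Big)z+O(\eps^{2.1}|z|).
\]
The multiplier has real part $1-\frac32G\eps^2$ and imaginary part $O(\eps^2)$, so its modulus is at most $1-G\eps^2$. By \eqref{step} and \eqref{G},
\[
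N_{j-3}\le(1-G\eps^2)|z_j|+C|q_j|+C\eps^{2.05}N_j\le\Big(1-\frac{G\eps^2}2\Big)N_j.
\]
We iterate this inequality from $j=n$ and finish with at most two single steps.
\end{proof}

\section{Proof of Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $E$ be the fixed point of Lemma \ref{Lfix}. Let $f_n(t)$ be the push-forward of \eqref{labels} under $(X,\dot X)$, expressed in the original units. Each $f_n$ is transported by the flow of $E$ and has spatial density $\rho_n$. Since $E=\mcK*\sum\rho_n$, the sum $f=\sum f_n$ solves \eqref{VP} for $t\ge\tau_0$. We check the support, regularity, and density of this solution in turn.

A particle of generation $n$ has $|z_n|=|\xi|\le1+d$, and $|q_n|\lesssim\kappa L$ by \eqref{nearfree}. Thus $N_n\le1+2d$, and Lemma \ref{Lcontract} gives
\begin{equation}\label{support}
\operatorname{supp}f_n(\tau_0)\subset\big\{|x|+\tau_0|v|\le2(1-c\eps^2)^n\big\}.
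\end{equation}
The supports of the $f_n(\tau_0)$ are pairwise disjoint, because any two generations eventually lie in disjoint annuli.

By \eqref{nearfree}, at $\tau=1$ the map $(\xi,a)\mapsto(X,\dot X)$ differs from $(\xi+a,a)$ by $O(\kappa L)$ in the norm $\|\cdot\|_{\lambda_n}$. It is therefore a $C^{m+1,\theta}$ diffeomorphism onto its image, with Jacobian close to one. The flow of $E$ between the times $\tau_0$ and $K^n$ preserves volume, is of class $C^{m+1}$, and by \eqref{Lip} has Lipschitz constant at most $K^{C(n+1)}$. With (N2), we conclude that $f_n(\tau_0)\in C^m_c(\R^4)$ and
\begin{equation}\label{size}
\|f_n(\tau_0)\|_\infty\lesssim\gamma^{-2n}\Big(\frac\eps d+\eps\mu_n\gamma^{2n}\Big)\lesssim\eps^{1/4}\gamma^{-n},\qquad\|f_n(\tau_0)\|_{C^\theta}\le K^{C(n+1)}.
\end{equation}
By \eqref{support}, the sum defining $f(\tau_0)$ is locally finite away from the origin, so it is of class $C^m$ there.

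At $\tau=\tau_0$ we have $X=\xi$. The probe of generation $n$ then has density $\eps\mu_n\gamma^{2n}b_*(\gamma^nz)$ in its own units. At the times $t_n=\tau_0K^n$, this gives
\begin{equation}\label{growth}
\|\rho(t_n)\|_\infty\gtrsim\eps K^{-2}\gamma^{n/3}K^{-2n}=c_\eps\,t_n^{-2+\beta/3},
\end{equation}
where $c_\eps>0$ is independent of $n$.

Finally, apply \eqref{scaling} with $S=1/4$ and $T=1/\tau_0$, and translate the initial time to zero. The resulting datum $f_0$ is supported in $\{|x|+|v|\le1/2\}$, and its summands still satisfy \eqref{size}, with larger constants. Choose $0<\alpha\le\theta/2$ so small that $K^{C\alpha/\theta}\le\gamma^{1/2}$. Interpolation in \eqref{size} then bounds the $C^\alpha$ norm of every summand by $C\eps^{1/8}$. Since the supports are disjoint, $\|f_0\|_{C^\alpha}\lesssim\eps^{1/8}$, and this is at most $\eta$ for small $\eps$. The solution is bounded and has compact support on finite time intervals, so it is the unique solution with bounded density. By \eqref{growth}, the theorem holds with $\delta=\beta/4$.
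\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that such a constant exists, and let $f_0^j$ be mollifications of the datum $f_0$ just constructed. For large $j$, they belong to the class in the statement. If $V(t)$ bounds the velocity support of the corresponding solution, then \eqref{stab} gives $\|E^j(t)\|_\infty\le C_\eta V(t)$. By Gronwall's inequality, the supports and densities are bounded on finite time intervals, uniformly in $j$. By \eqref{stab} again, the fields are equicontinuous.

A subsequence of the solutions therefore converges weakly at each time to a solution with datum $f_0$ and bounded density. By uniqueness \cite{Loeper,Miot}, the limit is the solution of Theorem \ref{T1}. The bound $\|\rho^j(t)\|_\infty\le Ct^{-2+\delta}$ passes to the weak limit, which contradicts that theorem.
\end{proof}

\appendix
\section{The Radially Symmetric Reference Flow}

\begin{proof}[Proof of Lemma \ref{Lref}]
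Put $\mu=M(w)/(2\pi w^2)$, so that $0<\mu\lesssim\eps$ and $w\,\partial_w\mu=\eps\chi-2\mu$. For $\tau\ge1$ we have $r=wY(\tau,\mu)$, where $\ddot Y=\mu/Y$ and $Y(1)=\dot Y(1)=1$. Hence
\[
\partial_wr=J+\eps\chi\,\partial_\mu Y,\qquad J=Y-2\mu\,\partial_\mu Y.
\]
The function $B=\tau\dot Y-Y=\mu\int_1^\tau s\,Y(s)^{-1}ds$ is nonnegative. Thus $Y/\tau$ is nondecreasing, and
\[
\frac{\mu\tau(\tau-1)}Y\le B\le\mu\tau.
\]
The upper bound gives the assertions about $r/\tau$. The lower bound, inserted into $\frac d{d\tau}(Y/\tau)^2=2YB/\tau^3$, gives
\[
Y^2\ge\tau^2\big(1+2\mu(\ln\tau-1)_+\big).
\]

Each of $J$, $\dot Y$, and $B$ solves $\ddot U=-\mu U/Y^2$. Comparing initial values, we find $J=\dot Y+(1-\mu)B/\mu$, and so $YJ\ge(1-\mu)\tau^2$. Since $\ddot Y/Y+\ddot J/J=0$, the function $\sqrt{YJ}$ is concave. Its value and slope at $\tau=1$ are both one, so $YJ\le\tau^2$. Consequently,
\[
Y\partial_\mu Y=\frac{Y^2-YJ}{2\mu}\ge\tau^2(\ln\tau-1)_+.
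\]
This proves part 2.

By part 2, the function $U=\partial_wr$ is positive and satisfies
\[
\ddot U=\Big(\frac{\partial_wM}{2\pi r\,\partial_wr}-\frac M{2\pi r^2}\Big)U=O(\eps)\,\tau^{-2}U.
\]
For any equation of this form, the quotient $\iota=\tau\dot U/U$ obeys
\begin{equation}\label{riccati}
\tau\dot\iota=\iota-\iota^2+O(\eps).
\end{equation}
Here $\iota(1)=1$, so $\iota=1+O(\eps)$ for all $\tau\ge1$. This gives the assertion about $\partial_wr/\tau$. Next, as a function of $s=\ln\tau$, the quantity $y=r/\tau\ge1/2$ solves
\[
y(s)=w+\int_0^s(1-e^{s'-s})\frac{M(w)}{2\pi y(s')}\,ds'.
\]
We differentiate in $w$ and apply Gronwall's inequality inductively. This gives $|\partial_w^jy|\lesssim e^{C\eps s}$ and completes part 1.

For part 3, use the units of generation $n+1$. Let $r_+\ge K\tau/(2\gamma)$ be the inner radius of $\Omega_n$, and let $r_-\ge3\tau$ be the outer radius of $\Omega_{n+1}$. For $\tau\le1$ we have $r_-=3\tau<r_+$. For $\tau\ge1$, both radii solve $\ddot r=M(3)/(2\pi r)$, by the definition of $M$. Their difference $U=r_+-r_-$ thus satisfies
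\[
\ddot U=-\frac{M(3)}{2\pi r_+r_-}\,U=O(\eps)\,\tau^{-2}U.
\]
Since $B\ge0$, we have $\dot U\ge U>0$ at $\tau=1$. By \eqref{riccati}, the quotient $\iota$ then stays above $1/2$, and $U$ remains positive.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} C. Bardos and P. Degond, Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985).
\bibitem{BCP} J. Ben-Artzi, S. Calogero, and S. Pankavich, Arbitrarily large solutions of the Vlasov-Poisson system, \emph{SIAM J. Math. Anal.} 50 (2018).
\bibitem{BMP} J. Ben-Artzi, B. Morisse, and S. Pankavich, Asymptotic growth and decay of two-dimensional symmetric plasmas, arXiv:2202.03717.
\bibitem{CM} E. Caglioti and C. Maffei, Time asymptotics for solutions of Vlasov-Poisson equation in a circle, \emph{J. Stat. Phys.} 92 (1998).
\bibitem{CJNT} K. Chen, I.-J. Jeong, Q.-H. Nguyen, and S. Tae, Discontinuity of the Vlasov-Poisson flow in $L^p_xL^\infty_v$, arXiv:2609.20682.
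\bibitem{CHL} S.-H. Choi, S.-Y. Ha, and H. Lee, Dispersion estimates for the two-dimensional Vlasov-Yukawa system with small data, \emph{J. Differential Equations} 250 (2011).
\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa, and F. Zheng, Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$, arXiv:2308.12197.
\bibitem{CLS} E. D. Courant, M. S. Livingston, and H. S. Snyder, The strong-focusing synchrotron: a new high energy accelerator, \emph{Phys. Rev.} 88 (1952).
\bibitem{DR} J. Dolbeault and G. Rein, Time-dependent rescalings and Lyapunov functionals for the Vlasov-Poisson and Euler-Poisson systems, and for related models of kinetic equations, fluid dynamics and quantum physics, \emph{Math. Models Methods Appl. Sci.} 11 (2001).
\bibitem{Duan} X. Duan, Sharp decay estimates for the Vlasov-Poisson and Vlasov-Yukawa systems with small data, arXiv:1904.06176.
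\bibitem{Elgindi} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$, \emph{Ann. of Math.} 194 (2021).
\bibitem{FOPW} P. Flynn, Z. Ouyang, B. Pausader, and K. Widmayer, Scattering map for the Vlasov-Poisson system, \emph{Peking Math. J.} 6 (2023).
\bibitem{HNX} L. Huang, Q.-H. Nguyen, and Y. Xu, Sharp estimates for screened Vlasov-Poisson system around Penrose-stable equilibria in $\R^d$, $d\ge3$, arXiv:2205.10261.
\bibitem{IRW} M. Iacobelli, S. Rossi, and K. Widmayer, On the stability of vacuum in the screened Vlasov-Poisson equation, arXiv:2410.17978.
\bibitem{IPWW} A. D. Ionescu, B. Pausader, X. Wang, and K. Widmayer, On the asymptotic behavior of solutions to the Vlasov-Poisson system, arXiv:2005.03617.
\bibitem{Loeper} G. Loeper, Uniqueness of the solution to the Vlasov-Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006).
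\bibitem{Miot} E. Miot, A uniqueness criterion for unbounded solutions to the Vlasov-Poisson system, \emph{Comm. Math. Phys.} 346 (2016).
\bibitem{UO} S. Ukai and T. Okabe, On classical solutions in the large in time of two-dimensional Vlasov's equation, \emph{Osaka J. Math.} 15 (1978).
\bibitem{Wollman} S. Wollman, Global-in-time solutions of the two-dimensional Vlasov-Poisson system, \emph{Comm. Pure Appl. Math.} 33 (1980).
\end{thebibliography}

\end{document}
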